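# Track Layouts from Monotone Maps

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dujmović, Pór and Wood proved that the track-number and the queue-number of a graph are tied: each is at most a function of the other. The hard direction is to turn a $q$-queue layout into a track layout, which they did with $4q\cdot4^{q(2q-1)(4q-1)}$ tracks. We give a short self-contained proof that $(8q-4)^{4q}$ tracks suffice. The two bounds agree for $q=1$, and the new one is smaller for all $q\ge2$. The proof covers each queue by two non-decreasing maps, greedily colours one sparse graph for each map, and reads off the tracks from these colourings. As a corollary, $q$-queue graphs have acyclic chromatic number $\mathcal O(q^2)$.

## 1 Introduction

Queue layouts and track layouts both forbid certain pairs of edges whose endpoints come in opposite orders. A queue layout avoids such pairs by colouring the edges, and a track layout avoids them by colouring the vertices. This paper gives a direct way to pass from the edge colouring to the vertex colouring. All graphs are finite, simple and undirected, and $[n]=\{1,\dots,n\}$.

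A *$t$-track assignment* of a graph $G$ partitions $V(G)$ into at most $t$ independent sets, called *tracks*, each with a total order. Two edges $vw$ and $xy$ form an *X-crossing* if $v$ precedes $x$ in one track and $y$ precedes $w$ in another. If no X-crossing occurs, the assignment is a *$t$-track layout*. The *track-number* $\mathsf{tn}(G)$ is the least $t$ for which such a layout exists.

In a total order of $V(G)$, edges $vw$ and $xy$ are *nested* if $v<x<y<w$. A *$q$-queue layout* is a total order of $V(G)$ together with a partition of $E(G)$ into $q$ sets, called *queues*, none of which contains two nested edges. The *queue-number* $\mathsf{qn}(G)$ is the least $q$ for which such a layout exists.

Dujmović, Pór and Wood [6, Theorem 10] proved that these two parameters are *tied*, meaning that each is at most a function of the other. Since $n$-vertex graphs of bounded track-number have three-dimensional grid drawings of volume $\mathcal O(n)$ [5], their theorem yields such drawings for every class of bounded queue-number. See [3, 4] for later results on particular classes. We reprove the theorem in the form

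$$q+1\;\le\;\mathsf{tn}(G)\;\le\;(8q-4)^{4q},\qquad\text{where } q=\mathsf{qn}(G)\ge1 .$$

The left inequality is easy and known [5]. Table 1 compares the right inequality with earlier bounds. To our knowledge, it is the first general bound of the form $2^{\mathcal O(q\log q)}$.

Table 1: Track-number of graphs with queue-number $q$.

| hypothesis | upper bound | reference |
| --- | --- | --- |
| $q=1$ | $4$ | Dujmović et al. [6, Theorem 11] |
| acyclic chromatic number $c$ | $c(2q)^{c-1}$ | Dujmović et al. [5] |
| none | $4q\cdot4^{q(2q-1)(4q-1)}$ | Dujmović et al. [6, Theorem 8] |
| none | $(8q-4)^{4q}$ | Theorem 1 |

We know of two earlier proofs that track-number is bounded by queue-number. The original proof [6] first converts the queue layout into an edge-coloured track layout. It then treats two tracks and two edge colours by constructing an extremal zigzag path and analysing how edges meet it. Finally it takes products over all pairs of colours and all pairs of tracks.

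The second proof combines three results. Classes of bounded queue-number have bounded expansion [12]. Such classes have bounded acyclic chromatic number [11]. The second row of Table 1, which rests on the recolouring argument of Alon and Marshall [2], then applies.

The proof given here needs no intermediate layout, zigzag path, acyclic colouring or theory of bounded expansion, and it assumes no cited result. Several of its ingredients are familiar.

- Viewing a queue as an increasing set of grid points is standard; see [9].
- The count in Lemma 2 is the one used in [6, Lemma 3] and [7].
- That composition preserves monotonicity underlies the work on queue layouts of subdivisions in [8].
- Colouring a graph so as to distinguish the out-neighbours of each vertex is the idea behind in-colourings [1] and fraternal augmentations [11].
- Labelling vertices by vectors of local information goes back at least to [2].

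Our contribution is to take the out-neighbours to be values of non-decreasing maps. This single choice makes the auxiliary graphs sparse and also excludes X-crossings.

Section 2 contains two lemmata, and Section 3 deduces the main theorem from them. Section 4, which the main theorem does not use, shortens the proof of the related refinement theorem of [6]. Section 5 poses an open problem.

### 1.1 Definitions

Two ordered pairs of integers $(v,w)$ and $(x,y)$ *clash* if
$$(v-x)(w-y)<0 .$$
A set $R$ of ordered pairs is *monotone* if no two of its members clash. In that case $R^{-1}=\{(w,v):(v,w)\in R\}$ is also monotone. Each edge $vw$ of a graph gives two *arcs*, $(v,w)$ and $(w,v)$.

A *$(k,t)$-track layout* is a $t$-track assignment with a $k$-colouring of the edges in which the two edges of every X-crossing have different colours. If the tracks are $V_1,\dots,V_t$, then an edge between $V_i$ and $V_j$ has *span* $|i-j|$. To *refine* a track assignment is to split each track into subsets that inherit its order.

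A proper vertex colouring is *acyclic* if every cycle receives at least three colours. The *acyclic chromatic number* $\chi_{\mathrm a}(G)$ is the least number of colours in such a colouring.

## 2 Monotone Sets

We first show that two non-decreasing maps cover a monotone set. For $R\subseteq[n]^2$, define $f_R:[n]\to[n]$ by
$$f_R(v)=\max\big(\{1\}\cup\{y:(x,y)\in R \text{ for some } x\le v\}\big).$$
Clearly $f_R$ is non-decreasing.

**Lemma 1.** *If $R\subseteq[n]^2$ is monotone and $(v,w)\in R$, then $w=f_R(v)$ or $v=f_{R^{-1}}(w)$.*

*Proof.* By definition $f_R(v)\ge w$ and $f_{R^{-1}}(w)\ge v$. If both inequalities are strict, then $R$ contains a pair $(x,y)$ with $x\le v$ and $y>w$, and a pair $(x',y')$ with $x'>v$ and $y'\le w$. These two pairs clash. □

Next we show that a union of few monotone sets can be coloured with few colours.

**Lemma 2.** *If $D\subseteq[n]^2$ is a union of $m\ge1$ monotone sets, then there is a map $c:[n]\to[4m]$ such that $c(v)\ne c(w)$ whenever $(v,w)\in D$ and $v\neq w$.*

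*Proof.* Let $H$ be the graph on $[n]$ with an edge $vw$ for each $(v,w)\in D$ with $v\ne w$. Take a non-empty set $S\subseteq[n]$, and let $r(v)$ be the rank of $v$ in $S$. On $S^2$ the sum $r(v)+r(w)$ takes $2|S|-1$ values, and distinct pairs with the same sum clash. So $H[S]$ has fewer than $2m|S|$ edges, and hence has a vertex of degree less than $4m$. Since this holds for every $S$, greedy colouring shows that $H$ is $4m$-colourable. □

## 3 Queue Layouts

### 3.1 From Queues to Tracks

**Theorem 1.** *Every graph $G$ with a $q$-queue layout $(q\ge1)$ satisfies $\mathsf{tn}(G)\le(8q-4)^{4q}$. Moreover, the tracks can be taken to inherit their order from the queue layout.*

*Proof.* Identify $V(G)$ with $[n]$ in the order of the layout. For each queue $Q$, the set $\{(v,w):vw\in Q,\ v<w\}$ is monotone, since a clash would give two nested edges. These $q$ sets and their inverses partition the arcs of $G$ into monotone sets $R_1,\dots,R_{2q}$. Write $f_i=f_{R_i}$.

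For all $i$ and $j$, the set $\{(f_i(x),y):(x,y)\in R_j\}$ is monotone, because $f_i(x)<f_i(x')$ implies $x<x'$. Fix $i$, and apply Lemma 2 to the union of these sets over the $2q-1$ indices $j\ne i$. We obtain a map $c_i:[n]\to[8q-4]$ such that, for every arc $(x,y)\notin R_i$,
$$c_i(f_i(x))=c_i(y)\quad\Longrightarrow\quad f_i(x)=y. \tag{1}$$
Give each vertex $v$ the label
$$\tau(v)=\big(\,c_i(v),\ c_i(f_i(v))\ :\ i\in[2q]\,\big).$$
There are at most $(8q-4)^{4q}$ labels.

**Claim.** Arcs $(v,w)$ and $(x,y)$ with $\tau(v)=\tau(x)$ and $\tau(w)=\tau(y)$ do not clash.

Suppose that they do. By Lemma 1, after reversing both arcs if necessary, we have $(v,w)\in R_i$ and $w=f_i(v)$ for some $i$. Since $R_i$ is monotone, $(x,y)\notin R_i$. The equalities of labels give
$$c_i(f_i(x))=c_i(f_i(v))=c_i(w)=c_i(y),$$
so $y=f_i(x)$ by (1). Thus the two arcs are $(v,f_i(v))$ and $(x,f_i(x))$. They do not clash, because $f_i$ is non-decreasing. This contradiction proves the claim.

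Let the vertices with a given label form a track, ordered as in $[n]$. The two arcs of any edge clash with each other, so by the claim the ends of an edge have different labels. Thus the tracks are independent sets. The claim also says that there is no X-crossing. □

Theorem 1 implies the bound of [6, Theorem 8] for every $q\geq1$. For $q=1$ both bounds equal $256$. For $q\ge2$ we have $8q-4\le4^q$ and $4q\le(2q-1)(4q-1)$, so
$$(8q-4)^{4q}\le4^{q\cdot4q}<4q\cdot4^{q(2q-1)(4q-1)} .$$
For example, at $q=2$ the bound falls from $2^{87}$ to $12^8<2^{29}$.

The same monotone sets give a quadratic bound in place of the exponential bound of [6, Corollary 6].

**Corollary 1.** *Every graph $G$ with a $q$-queue layout $(q\geq1)$ satisfies $\chi_{\mathrm a}(G)\le16q^2+4q$.*

*Proof.* Keep the notation above. Apply Lemma 2 to the union of the $q$ sets $R_i$ that are directed from left to right and all $4q^2$ sets $\{(f_i(x),y):(x,y)\in R_j\}$. This gives a proper colouring of $G$ with $16q^2+4q$ colours.

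Let $(u,v,w,z)$ be a path. By Lemma 1 and symmetry, we may assume that $w=f_i(v)$ for some $i$. Since $(v,u)$ is an arc, $(w,u)$ lies in the union. Hence $u$, $v$ and $w$ have three different colours. So no path on four vertices is bichromatic, and therefore no cycle is. □

### 3.2 From Tracks to Queues

For completeness we include the converse. The argument is that of [5] and [6, Lemma 14], and uses an idea of Heath and Rosenberg [10].

**Lemma 3.** [5, 6] *If $G$ has a $(k,t)$-track layout in which all spans are at most $s$, then $\mathsf{qn}(G)\le ks$. In particular, $\mathsf{qn}(G)\le\mathsf{tn}(G)-1$.*

*Proof.* List the tracks $V_1,\dots,V_t$ one after another, and group the edges by colour and span. Suppose that $vw$ and $xy$ have the same span $d$ and that $v<x<y<w$. Say $v\in V_i$ and $x\in V_j$, so that $w\in V_{i+d}$ and $y\in V_{j+d}$. Then $v<x$ gives $i\le j$, and $y<w$ gives $j\le i$. Hence the two edges form an X-crossing, and so have different colours. Thus each of the $ks$ groups is a queue. □

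Together, Theorem 1 and Lemma 3 give the theorem of Dujmović, Pór and Wood.

**Theorem 2.** *Track-number is tied to queue-number. In particular, every graph $G$ with $\mathsf{qn}(G)=q\ge1$ satisfies*
$$q+1\le\mathsf{tn}(G)\le(8q-4)^{4q}. \qquad\square$$

The remaining case is trivial: a graph with $q=0$ has no edges and fits on one track.

## 4 Removing Edge Colours

Dujmović, Pór and Wood derived their bound from the following result, which Section 3 bypasses. As it is of independent interest, we give a short proof with the same constants.

**Theorem 3.** [6, Theorem 3] *Every $(k,t)$-track layout has a refinement with at most $t\cdot4^{\binom k2(t-1)}$ tracks and no X-crossing.*

We follow their plan, which reduces the theorem to two tracks and two edge colours. For that case [6, Lemma 11], we replace their extremal path by a breadth-first partition into intervals.

**Lemma 4.** *Let $R$ be a finite set of pairs of positive integers that is a union of two monotone sets. Then there are $4$-colourings $\alpha$ and $\beta$ of the positive integers such that pairs $(a,b),(a',b')\in R$ with $\alpha(a)=\alpha(a')$ and $\beta(b)=\beta(b')$ do not clash.*

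*Proof.* Put $a_0=b_0=0$, and for $i=1,2,\dots$ let
$$a_i=\max\big(\{a_{i-1}+1\}\cup\{a:(a,b)\in R,\ b\le b_{i-1}\}\big),$$
$$b_i=\max\big(\{b_{i-1}+1\}\cup\{b:(a,b)\in R,\ a\le a_i\}\big).$$
Let $A_i=(a_{i-1},a_i]$ and $B_i=(b_{i-1},b_i]$. By construction, if $R$ meets $A_i\times B_j$ then $i-j\in\{0,1\}$. For $a\in A_i$, let $\alpha(a)$ record the parity of $i$ and whether $a=a_i$. Define $\beta$ from the intervals $B_j$ in the same way.

Suppose that $(a,b)\in A_i\times B_j$ and $(a',b')\in A_{i'}\times B_{j'}$ violate the lemma, with $a<a'$ and $b'<b$. The numbers $i'-i$ and $j-j'$ are even and non-negative, and their sum $(i'-j')-(i-j)$ is at most $1$. Hence $i=i'$ and $j=j'$. Since $a$ and $a'$ are distinct elements of $A_i$ with the same colour, both are less than $a_i$. In particular, $a_i>a_{i-1}+1$. Likewise $b$ and $b'$ are less than $b_j$, and $b_j>b_{j-1}+1$.

If $i=j$, then by the definition of $a_i$, the set $R$ contains a pair $(a_i,b'')$ with $b''\le b_{j-1}$. If $i=j+1$, then by the definition of $b_j$, it contains a pair $(a'',b_j)$ with $a''\le a_{i-1}$. In either case the new pair clashes with both $(a,b)$ and $(a',b')$. But a union of two monotone sets cannot contain three pairs that clash with one another. □

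*Proof of Theorem 3.* Number the vertices of each track in order. The edges of one colour between two given tracks then form a monotone set. For every two tracks and every two edge colours, apply Lemma 4, using $\alpha$ on the first track and $\beta$ on the second. Each vertex receives a list of $\binom k2(t-1)$ values, each with four possibilities. Split every track according to these lists.

An X-crossing in the refinement is also an X-crossing in the given layout, so its edges have two different colours. This contradicts Lemma 4 for those two colours and the two original tracks. □

## 5 An Open Problem

The two bounds in Theorem 2 are far apart. In the proof of Theorem 1, each colouring $c_i$ uses only $\mathcal O(q)$ colours, and the exponential loss comes from recording $4q$ such colours at each vertex. Is track-number bounded by a polynomial in queue-number?
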